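\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\mathcal{A}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Hf}{\mathsf{H}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\io}{\iota}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\phy}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\te}{\theta}
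\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\Def}{\textbf}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Homotopy operations in two and three degrees]{The realizable homotopy operations in two degrees, and in three stable degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all realizable $\Pi$-algebras concentrated in two degrees $n$ and $n+k$, where $n \geq 2$. Such a $\Pi$-algebra is realizable if and only if every element of $\pi_{n+k}S^n$ with trivial Hopf invariants acts by zero and every Whitehead square is divisible by $2$. We then classify the realizable stable $\Pi$-algebras concentrated in any three degrees. Here the additional operations that can occur are $\eta^2$, $2\nu$, $2\sigma$, $\al_2$, $\be_1$, and the $3$-primary element $\al_{3/2}$, and we find the exact constraints on each of them. The abelian groups involved are arbitrary.
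\end{abstract}

\maketitle

\section{Realization problem in few degrees}

A \Def{$\Pi$-algebra} $\ul{A}$ is a contravariant set-valued functor on the homotopy category of finite wedges of spheres of positive dimension which turns wedges into products. It has underlying groups $A_n = \ul{A}(S^n)$. When $A_1 = 0$, Hilton's theorem \cite[Chapter XI]{Whitehead78} shows that the remaining structure is determined by the Whitehead products $[x,y]$ and the compositions $x\al \in A_{n+k}$, for $x \in A_n$ and $\al \in \pi_{n+k}S^n$.

The homotopy groups of a pointed space form a $\Pi$-algebra, and the $\Pi$-algebras which arise this way, up to isomorphism, are called \Def{realizable}. We ask which $\Pi$-algebras with two or three non-zero groups are realizable, and we look for an answer that can be read off from the operations themselves.

\subsection*{Background on the problem}

General obstruction theories for realizability are due to Blanc \cite{Blanc95} and to Blanc, Dwyer, and Goerss \cite{BDG04}. Every $\Pi$-algebra concentrated in degrees $1$ and $n$, or in degrees $n$ and $n+1$, is realizable; see \cite{Frankland11}. For two arbitrary degrees, Baues and Frankland proved the following result, which is our starting point.

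\begin{theorem}[{\cite[Theorem 4.2]{BF15}}] \label{BF}
Let $n \geq 2$. A $\Pi$-algebra concentrated in degrees $n$ and $n+k$ is given by a homomorphism $\widetilde{\Gamma}_n^k(A_n) \to A_{n+k}$, for a certain functor $\widetilde{\Gamma}_n^k$. It is realizable precisely when this homomorphism factors through a certain natural map
\[
\ga \colon \widetilde{\Gamma}_n^k(A_n) \to H_{n+k+1}K(A_n,n).
\]
\end{theorem}

The map $\ga$ is not computed in \cite{BF15}. It is shown there that there is no obstruction for $k \leq 2$ or $n=2$. In the stable range, it is also shown that $\ga$ is non-zero on $\al_1$, and that it vanishes on $2\nu$, on $\al_i$ for $i \geq 2$, and on $p\al_{i/j}$.

For three consecutive degrees $n$, $n+1$, $n+2$, the obstruction to realizability was found by Baues and Goerss \cite[Theorem 3.3]{BG00}. We are not aware of an earlier classification in three arbitrary stable degrees.

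\subsection*{Main results and organization}

Section \ref{sec:Hopf} shows that an element of $\pi_{n+k}S^n$ with trivial Hopf invariants acts by zero on every $2$-stage space (Proposition \ref{TopCell}). Section \ref{sec:Meta} constructs $2$-stage spaces with prescribed Whitehead products (Proposition \ref{Pairing}).

The first main result, Theorem \ref{TwoDegrees}, is in Section \ref{sec:Two}. It replaces the factorization problem of Theorem \ref{BF} by its solution, for all $n \geq 2$, all $k$, and all abelian groups.

The second main result, Theorem \ref{ThreeDegrees}, is in Section \ref{sec:Three}. It solves the realization problem for stable $\Pi$-algebras concentrated in any three degrees. Three degrees outside the stable range are not treated here. Section \ref{sec:Examples} gives examples, and Section \ref{sec:Proofs} contains the proof of Theorem \ref{ThreeDegrees}.

\subsection*{Notations and conventions}

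We assume $n \geq 2$ and $k \geq 1$. Homology is integral unless coefficients are shown. For a prime $p$, the mod $p$ Steenrod algebra is $\St$ and its Bockstein is $\be$, so that $\be = \Sq^1$ if $p=2$. For odd $p$ we put $q = 2p-2$.

For an abelian group $A$, we write $A[p]$ and $A/p$ for the kernel and cokernel of multiplication by $p$, and
\[
\de = \de_A \colon A[p] \to A \to A/p
\]
for the canonical map. Dimensions and ranks are taken over $\F_p$ and may be infinite cardinals. The mapping cone of $\al$ is $C_\al$.

\section{Hopf invariants and $k$-invariants} \label{sec:Hopf}

\begin{definition}
Let $\al \in \pi_{n+k}S^n$, so that $C_\al = S^n \cup e^{n+k+1}$. If $k = n-1$, let $\Hf_0(\al) \in \Z$ be the classical Hopf invariant, given by the cup square in $C_\al$. Otherwise put $\Hf_0 = 0$.

For a prime $p$, let $\Theta_k \in \St$ be $\Sq^{k+1}$ if $p=2$, be $P^{(k+1)/q}$ if $p$ is odd and $q$ divides $k+1$, and be zero otherwise. Let $\Hf_p(\al) \in \F_p$ be the coefficient of $\Theta_k$ acting on $H^*(C_\al;\F_p)$.

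We call the homomorphisms $\Hf_0$ and $\Hf_p$ the \Def{Hopf invariants}, and denote their common kernel by $N_{k,n} \subseteq \pi_{n+k}S^n$.
\end{definition}

For $p$ prime, $\Hf_p$ is invariant under suspension. If $k=n-1$, then $\Hf_2 \equiv \Hf_0 \pmod 2$. The Whitehead square $[\io_n,\io_n]$ has $\Hf_p = 0$ for all primes $p$; it has $\Hf_0 = \pm 2$ for even $n$, while $\Hf_0$ vanishes identically for odd $n$. By the Hopf invariant one theorems \cite{Adams60} \cite{Liulevicius62} \cite{SY61},
\begin{equation} \label{HopfOne}
\begin{aligned}
\Hf_2 \neq 0 &\iff k \in \{1,3,7\} \text{ and } n \geq k+1, \\
\Hf_p \neq 0 &\iff k = 2p-3 \text{ and } n \geq 3 \qquad (p \text{ odd}).
\end{aligned}
\end{equation}
Let $m(k,n)$ be the product of the primes $p$ with $\Hf_p \neq 0$. Together, these invariants give a surjection $\Hf \colon \pi_{n+k}S^n \to \Z/m(k,n)$.

\subsection*{Operations determined by a $k$-invariant}

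We recall a standard fact of obstruction theory. Let $Y$ be a simply connected space or a spectrum with $\pi_i Y = 0$ for $i \geq N$, and let $X$ be the fiber of a class $\ka \in H^{N+1}(Y;B)$. Identify $\pi_N X$ with $B$ through the isomorphisms $\pi_N X \cong \pi_{N+1}(Y,X) \cong B$.

\begin{lemma} \label{Action}
Let $x \colon W \to X$ be a map, let $\al \in \pi_N W$, and let $\tau \in H_{N+1}C_\al$ have degree one on the attached cell. Then $W \to Y$ extends to a map $\ol{x} \colon C_\al \to Y$, and
\[
x \al = \langle \ol{x}^*\ka, \tau \rangle \in B.
\]
\end{lemma}

\begin{proof}
The extension exists since $\pi_N Y = 0$. We obtain a map of pairs $(C_\al,W) \to (Y,X)$ which sends the attached cell to the element of $\pi_{N+1}(Y,X)$ with boundary $x\al$. So $\ol{x}^*\ka$ is the image of the class $x\al \in B = H^{N+1}(C_\al,W;B)$.
\end{proof}

In particular, the compositions and Whitehead products from lower degrees into $\pi_N X$ depend additively on $\ka$.

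\begin{lemma} \label{Primary}
Let $f \colon A \to B$ be a homomorphism with $pf = 0$. There is a stable class in $H^{n+k+1}(K(A,n);B)$ whose fiber has trivial Whitehead products and satisfies $x\al = \Hf_p(\al) f(x)$ for $x \in A$ and $\al \in \pi_{n+k}S^n$.
\end{lemma}

\begin{proof}
The group $V = f(A)$ is an $\F_p$-vector space. After a choice of basis, $\Theta_k$ acts on the spectrum $HV = \bigvee H\F_p$. Take the composite
\[
HA \xrightarrow{f} HV \xrightarrow{\Theta_k} \Si^{k+1}HV \to \Si^{k+1}HB
\]
and apply Lemma \ref{Action}. The fiber is a loop space, so its Whitehead products vanish.
\end{proof}

\subsection*{The class of the top cell}

Let $K = K(\Z,n)$, with fundamental class $\io$. For $\al \in \pi_{n+k}S^n$, let $t_\al \in H_{n+k+1}K$ be the image of the top cell under the map $C_\al \to K$ of degree one on $S^n$.

Outside the stable range, $H_*K$ can have torsion of order $p^r$ for large $r$, so that Steenrod operations alone do not determine $t_\al$. We use two classical facts about $K$.
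\begin{enumerate}
\item[(K1)] The algebra $H^*(K;\F_p)$ is generated by Steenrod operations on $\io$ \cite{Cartan56}.
\item[(K2)] For $r \geq 2$, the page $E_r$ of the mod $p$ cohomology Bockstein spectral sequence of $K$ is generated as an algebra by $\io$, by classes $v^{p^{r-1}}$ with $v \in H^*(K;\F_p)$ of even degree greater than $n$, and by the $r$-th Bocksteins of the latter \cite{Cartan56} \cite[\S 5]{Browder61} \cite[\S 10]{May70}.
\end{enumerate}
Recall that $E_r$ consists of the reductions of classes with $\Z/p^r$ coefficients, modulo the reductions of integral classes killed by $p^{r-1}$.

\begin{proposition} \label{TopCell}
Let $\al \in \pi_{n+k}S^n$ and $G = H_{n+k+1}K$.
\begin{enumerate}
\item If $\Hf_p(\al) = 0$ and $p$ divides $\Hf_0(\al)$, then $t_\al \in pG$.
\item If $\al \in N_{k,n}$, then $t_\al = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Decomposable Steenrod operations vanish on $C_\al$, and $\Theta_k$ spans the indecomposables of degree $k+1$. The only product of classes of positive degree which can be non-zero in $C_\al$ is the square of the bottom class. By (K1), every class in $H^{n+k+1}(K;\F_p)$ therefore vanishes on $t_\al$.

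(2) Suppose $t_\al \neq 0$. Since $G$ is finitely generated, there are a prime $p$ and an integer $r$ with $t_\al \in p^{r-1}G$ and $t_\al \notin p^rG$. Part (1) gives $r \geq 2$. By the universal coefficient theorem, some $w \in H^{n+k+1}(K;\Z/p^r)$ satisfies $\langle w,t_\al \rangle \neq 0$. As $t_\al$ is divisible by $p^{r-1}$, this value depends only on the reduction of $w$ modulo $p$. Integral torsion classes vanish on integral homology, so the value depends only on the image of $w$ in $E_r$.

The class $v^{p^{r-1}}$ is the reduction of the iterated Pontryagin power $\wp(v)$, where $\wp$ is a natural operation with values in $H^*(-;\Z/p^r)$ \cite{Thomas57}. By (K2), we may therefore assume that $w$ is a monomial in $\io$, classes $\wp(v)$, and the mod $p^r$ reductions of their integral Bocksteins. Each $v$ which occurs has $n < \abs{v} < n+k+1$. Hence $v$ restricts to zero on $C_\al$, and so do $\wp(v)$ and its Bockstein. A power of $\io$ of degree $n+k+1$ also restricts to zero, because $\Hf_0(\al) = 0$. Thus $\langle w,t_\al\rangle = 0$, a contradiction.
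\end{proof}

\section{Metastable case} \label{sec:Meta}

In this section $k = n-1$ and $\ep = (-1)^n$. The cocycle constructed below is a variant of the Pontryagin square; compare \cite{Whitehead50}. We work with cochains in order to allow both parities of $n$, and groups which are not sums of cyclic groups.

\begin{proposition} \label{Pairing}
Let $\omega \colon A \ot A \to B$ be a homomorphism satisfying
\[
\omega(y,x) = \ep\,\omega(x,y) \quad \text{and} \quad \omega(x,x) \in (1+\ep)B
\]
for all $x,y \in A$. Then there is a class $\ka \in H^{2n}(K(A,n);B)$ whose fiber has Whitehead product $\omega$ and satisfies $x\al = 0$ for all $x \in A$ and all $\al \in \pi_{2n-1}S^n$ with $\Hf_0(\al) = 0$.
\end{proposition}

\begin{proof}
Choose a free presentation $0 \to R \to F \to A \to 0$ and a totally ordered basis $(e_i)$ of $F$. Regard $\omega$ as a form on $F$. A superscript $T$ denotes the transpose of a form.

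\textbf{Step 1: Two bilinear forms.} We construct $\Phi \colon F \ot F \to B$ and $\Psi \colon R \ot R \to B$ with
\begin{equation} \label{Forms}
\Phi + \ep\Phi^T = \omega, \qquad \Psi - \ep\Psi^T = \Phi|_{R \ot R}.
\end{equation}
Set $\Phi(e_i,e_j) = \omega(e_i,e_j)$ for $i<j$ and $\Phi(e_i,e_j) = 0$ for $i>j$, and choose $\Phi(e_i,e_i)$ with $(1+\ep)\Phi(e_i,e_i) = \omega(e_i,e_i)$. The first equation holds. It implies $\Phi^T = -\ep\Phi$ whenever one argument lies in $R$.

Let $B'$ be $B[2]$ for even $n$ and $B/2$ for odd $n$. By the last observation, $\ell(r) = \Phi(r,r)$ defines a homomorphism $\ell \colon R \to B'$. It vanishes on $R \cap 2F$. Indeed, if $r = 2y$, then $\Phi(r,r) = 4\Phi(y,y)$ lies in $2B$, and for even $n$ it equals $\omega(r,y) = 0$. Hence $\ell$ extends to a linear map $\ell \colon F/2 \to B'$.

Let $D$ be a diagonal form on $F$ whose entries $D(e_i,e_i) \in B$ represent the elements $\ell(e_i)$. Then $D + \ep D^T = 0$, and $D(y,y)$ represents $\ell(y)$ for every $y \in F$. Replacing $\Phi$ by $\Phi - D$, we obtain $\Phi(r,r) \in (1-\ep)B$ for all $r \in R$. The triangular construction above, now applied to an ordered basis of $R$ with $-\ep$ in place of $\ep$, produces $\Psi$.

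\textbf{Step 2: The cocycle.} Use a simplicial mapping cylinder to make $K(F,n) \to K(A,n)$ an inclusion. Lift the fundamental cocycle of $K(A,n)$ to an $F$-valued $n$-cochain $u$ which extends the fundamental cocycle $\io_F$ of $K(F,n)$. Then $z = du$ is an $R$-valued cocycle which vanishes on $K(F,n)$.

Write $\cup_i^\Phi$ for the cup-$i$ product formed with the pairing $\Phi$. For cochains $y$ and $y'$ of degrees $s$ and $t$, Steenrod's formula \cite[\S 5]{Steenrod47} reads
\begin{align*}
d(y \cup_i^\Phi y') = {}& (-1)^{s+t-i}\, y \cup_{i-1}^\Phi y' + (-1)^{st+s+t}\, y' \cup_{i-1}^{\Phi^T} y \\
&+ dy \cup_i^\Phi y' + (-1)^s\, y \cup_i^\Phi dy'.
\end{align*}
Together with \eqref{Forms}, it gives
\begin{align*}
d(u \cup^\Phi u) &= z \cup^\Phi u + \ep\, u \cup^\Phi z, \\
d(u \cup_1^\Phi z) &= u \cup^\Phi z + \ep\, z \cup^\Phi u + z \cup_1^\Phi z, \\
d(z \cup_2^\Psi z) &= z \cup_1^\Phi z.
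\end{align*}
Therefore
\[
u \cup^\Phi u - \ep\, u \cup_1^\Phi z + \ep\, z \cup_2^\Psi z
\]
is a cocycle. Its class $\ka$ restricts to $\io_F \cup^\Phi \io_F$ on $K(F,n)$.

\textbf{Step 3: The operations.} Let $x,y \in A$ have lifts $\tilde{x},\tilde{y} \in F$. The corresponding maps from $C_\al$ and from $S^n \times S^n$ to $K(A,n)$ factor through $K(F,n)$. Lemma \ref{Action} now yields
\[
x\al = \Hf_0(\al)\,\Phi(\tilde{x},\tilde{x}), \qquad
[x,y] = \pm\left( \Phi(\tilde{x},\tilde{y}) + \ep\,\Phi(\tilde{y},\tilde{x}) \right) = \pm\,\omega(x,y).
\]
The sign depends only on $n$, and we remove it by replacing $\ka$ with $-\ka$ if necessary.
\end{proof}

\section{Classification in two degrees} \label{sec:Two}

\begin{theorem}[Realizability in two degrees] \label{TwoDegrees}
Let $n \geq 2$ and $k \geq 1$. A $\Pi$-algebra $\ul{A}$ concentrated in degrees $n$ and $n+k$ is realizable if and only if the following conditions hold for all $x \in A_n$.
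\begin{enumerate}
\item $x\al = 0$ for every $\al \in \pi_{n+k}S^n$ whose Hopf invariants all vanish.
\item If $k = n-1$, then $[x,x]$ is divisible by $2$ in $A_{2n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $A = A_n$ and $B = A_{n+k}$.

($\Ra$) Let $\ka \in H^{n+k+1}(K(A,n);B)$ be the $k$-invariant of a realization. An element $x \in A$ defines a map $x \colon K(\Z,n) \to K(A,n)$, and $x\al = \langle x^*\ka, t_\al \rangle$ by Lemma \ref{Action}. Condition (1) follows from Proposition \ref{TopCell}(2). Condition (2) follows from Proposition \ref{TopCell}(1), with $p=2$ and $\al = [\io_n,\io_n]$.

($\Leftarrow$) We first choose a class $\ka_0$ whose fiber has the Whitehead products of $\ul{A}$. If $k \neq n-1$, take $\ka_0 = 0$. If $k = n-1$, apply Proposition \ref{Pairing} to the Whitehead product of $\ul{A}$. For even $n$ its hypothesis is condition (2). For odd $n$ it follows from condition (1), since $[\io_n,\io_n] \in N_{k,n}$.

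Let $D(x,\al) \in B$ be the value of $x\al$ in $\ul{A}$ minus its value in the fiber of $\ka_0$. It is additive in $\al$. By Hilton's formula \cite[Theorem XI.8.5]{Whitehead78}, the deviation $(x+y)\al - x\al - y\al$ in either $\Pi$-algebra is $\pm\Hf_0(\al)[x,y]$, all other terms being zero for degree reasons. Hence $D$ is also additive in $x$.

Now $D(x,-)$ vanishes on $N_{k,n}$ and, when $k=n-1$, on $[\io_n,\io_n]$. These elements generate $\ker\Hf$, because $\Hf_0$ is even on $\ker \Hf$. Consequently
\[
D(x,\al) = \sum_{p \mid m(k,n)} \Hf_p(\al) f_p(x)
\]
for homomorphisms $f_p \colon A \to B$ with $pf_p = 0$. Add to $\ka_0$ the classes which Lemma \ref{Primary} associates to the $f_p$. The fiber of the sum has the compositions and Whitehead products of $\ul{A}$, so it realizes $\ul{A}$.
\end{proof}

By \eqref{HopfOne}, we obtain the following.

\begin{corollary}
Suppose that $k \neq n-1$ and that $k$ is not of the form $2p-3$ for a prime $p$. Then a $\Pi$-algebra concentrated in degrees $n$ and $n+k$ is realizable if and only if $x\al = 0$ for all $x \in A_n$ and $\al \in \pi_{n+k}S^n$.
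\end{corollary}

\subsection*{Relationship to the map $\ga$}

For $k \neq n-1$, one has $\widetilde{\Gamma}_n^k(A) = A \ot Q_{k,n}$, where $Q_{k,n}$ is the quotient of $\pi_{n+k}S^n$ by the elements that decompose through intermediate degrees \cite[\S 2]{BF15}. The map $\Hf$ factors through $Q_{k,n}$, by Lemma \ref{Primary}.

\begin{corollary}
For $k \neq n-1$ and any abelian group $A$, the map $\ga$ is the composite of
\[
1 \ot \Hf \colon A \ot Q_{k,n} \to A \ot \Z/m(k,n)
\]
with a split injection into $H_{n+k+1}K(A,n)$. All $\Pi$-algebras concentrated in degrees $n$ and $n+k$ are realizable if and only if $Q_{k,n}$ has order $m(k,n)$.
\end{corollary}

\begin{proof}
The $\Pi$-algebra with structure map $\ga$ is realizable by Theorem \ref{BF}, so $\ga = j \circ (1 \ot \Hf)$ for some $j$ by Theorem \ref{TwoDegrees}. The $\Pi$-algebra with structure map $1 \ot \Hf$ is realizable by Theorem \ref{TwoDegrees}, so $1 \ot \Hf = j' \circ \ga$ for some $j'$ by Theorem \ref{BF}. Since $1 \ot \Hf$ is surjective, $j'j = 1$. For the last claim, consider $A = \Z$ with the identity of $Q_{k,n}$ as structure map.
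\end{proof}

\begin{remark}
In the stable range, Theorem \ref{TwoDegrees} is a quick consequence of \eqref{HopfOne} and Cartan's description of $H_*H\Z$. The higher torsion in Proposition \ref{TopCell} and the pairings in Proposition \ref{Pairing} are the additional issues that arise unstably.
\end{remark}

\section{Stable case in three degrees} \label{sec:Three}

Let $0 < a < b$ and $c = b-a$. For $b \leq n-2$, a $\Pi$-algebra concentrated in degrees $n$, $n+a$, $n+b$ amounts, after a shift, to a $\pi_*^S$-module $M$ concentrated in degrees $0$, $a$, $b$. The $\Pi$-algebra is realizable by a space exactly when $M$ is realizable by a spectrum \cite[\S 5]{BF15}. We let $\pi_*^S$ act on the right and put
\[
A = M_0, \qquad B = M_a, \qquad C = M_b.
\]

\begin{notation}
For $k>0$, let $F^s\pi_k = F^s_p\pi_k$ be the subgroup of the $p$-primary component of $\pi_k^S$ consisting of the elements of Adams filtration at least $s$. Thus $F^2\pi_k$ is the kernel of $\Hf_p$ on that component. It is the whole component except in the stems of $\eta$, $\nu$, $\sigma$ for $p=2$, and of $\al_1$ for odd $p$.

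Here $\nu$ and $\sigma$ are $2$-primary generators, of orders $8$ and $16$. For odd $p$, the elements $\al_1$, $\al_2$, $\be_1$ generate the $p$-primary components, of order $p$, of the stems $q-1$, $2q-1$, $pq-2$. The element $\al_{3/2}$ generates the $3$-primary component $\Z/9$ of $\pi_{11}^S$.
\end{notation}

\begin{theorem}[Realizability in three stable degrees] \label{ThreeDegrees}
A $\pi_*^S$-module $M$ concentrated in degrees $0<a<b$ is realizable if and only if the following conditions hold for every prime $p$.
\begin{enumerate}
\item $F^2\pi_a$ annihilates $A$, and $F^2\pi_c$ annihilates $B$.
\item If $(p,b,a)$ does not occur in Table \ref{Table}, then $F^2\pi_b$ annihilates $A$.
\item If $(p,b,a)$ occurs in Table \ref{Table}, and $\te$ is the generator of $F^2\pi_b$ listed there, then $p\te$ annihilates $A$ and the conditions in that row hold.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
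\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|l|}
\hline
$p$ & $b$ & $\te$ & $a$ & Conditions \\
\hline\hline
$2$ & $2$ & $\eta^2$ & $1$ & $A[2]\te \subseteq 2C$ \\
\hline
$2$ & $3$ & $2\nu$ & $1$ & $x\eta = 0 \Ra x\te = 0$ \\
 & & & $2$ & $A\te \subseteq B\eta$ \\
\hline
$2$ & $7$ & $2\sigma$ & $1$ & $x\eta = 0 \Ra x\te = 0$ \\
 & & & $2$ & $\dim A\te \leq \dim B/2$ \\
 & & & $3$ & $x\nu = 0 \Ra x\te = 0$ \\
 & & & $4$ & $A\te \subseteq B\nu$ \\
 & & & $5$ & $\dim A\te \leq \dim B[2]$ \\
 & & & $6$ & $A\te \subseteq B\eta$ \\
\hline
odd & $2q-1$ & $\al_2$ & $q-1$ & $A[p]\te = 0$, \ $x\al_1 = 0 \Ra x\te = 0$, \\
 & & & & and $x\al_1 \in pB \Ra x\te \in pC$ \\
 & & & $q$ & $A\te \subseteq pC$, \ $A\te \subseteq B\al_1$, \\
 & & & & and $A[p]\te \subseteq B[p]\al_1$ \\
\hline
odd & $pq-2$ & $\be_1$ & $q-1$ & $x\al_1 \in pB \Ra x\te = 0$ \\
 & & & $iq-1$ & $\dim A\te \leq \rank\de_B$ \quad ($1<i<p-1$) \\
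 & & & $(p-1)q-1$ & $A\te \subseteq B[p]\al_1$ \\
\hline
$3$ & $11$ & $\al_{3/2}$ & $3$ & $(*)$ and $x\al_1 = 0 \Ra x\te = 0$ \\
 & & & $4$ & $(*)$ and $\dim A\te \leq \dim B/3$ \\
 & & & $7$ & $(*)$ and $\dim A\te \leq \dim B[3]$ \\
 & & & $8$ & $(*)$ and $A\te \subseteq B\al_1$ \\
\hline
\end{tabular}
\medskip
\caption{The exceptional degrees. Implications are required for all $x \in A$. The symbol $(*)$ stands for the two conditions $A[3]\te = 0$ and $A\te \subseteq 3C$.}
\label{Table}
\end{table}

The proof occupies Section \ref{sec:Proofs}. The first row of the table concerns three consecutive degrees, the case studied in \cite[Theorem 3.3]{BG00}.

\begin{corollary} \label{Finite}
Let $X$ be a spectrum with at most three non-zero homotopy groups. If a $p$-primary element of $\pi_k^S$, with $k>0$, acts non-trivially on $\pi_*X$, then
\[
k \in \begin{cases}
\{1,2,3,7\} & \text{for } p=2, \\
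\{3,7,10,11\} & \text{for } p=3, \\
\{q-1,\, 2q-1,\, pq-2\} & \text{for } p \geq 5.
\end{cases}
\]
\end{corollary}

\section{Realizable and non-realizable examples} \label{sec:Examples}

\begin{example}
The second condition of Theorem \ref{TwoDegrees} cannot be omitted. The group $\pi_{11}S^6$ is infinite cyclic on $[\io_6,\io_6]$, so $N_{5,6} = 0$. Consider the $\Pi$-algebra with $A_6 = A_{11} = \Z$ and $[1,1] = d$. It always satisfies the first condition, and it is realizable if and only if $d$ is even.
\end{example}

\begin{example}
For odd $n$, all Hopf invariants on $\pi_{2n-1}S^n$ vanish. The realizable $\Pi$-algebras in degrees $n$ and $2n-1$ are therefore those with trivial compositions and an arbitrary alternating Whitehead product.
\end{example}

\subsection*{Three-stage examples}

In three degrees, realizability can depend on the size of a group which takes part in no operation.

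\begin{example}
Let $A = \Z^r$ and $C = (\Z/4)^r$ lie in degrees $0$ and $7$, where $r \geq 1$, and let $\sigma$ act by reduction modulo $4$. This module is not realizable. Its direct sum with a group $B$ placed in degree $2$ is realizable if and only if $\dim B/2 \geq r$. If $B$ is placed in degree $5$, the condition becomes $\dim B[2] \geq r$. If $B$ is placed in degree $1$, $3$, $4$, or $6$, the sum is never realizable.
\end{example}

\begin{example}
Let $p \geq 5$, let $A = C = \Z/p$ lie in degrees $0$ and $pq-2$, and let $\be_1$ act by the identity. The direct sum of this module with a group $B$ in degree $2q-1$ is realizable if and only if $\de_B \neq 0$, that is, if and only if $B$ has a direct summand $\Z/p$.
\end{example}

\section{Proofs} \label{sec:Proofs}

We first put the $k$-invariants of a $3$-stage spectrum in a normal form, then express the action of $F^2\pi_b$ in terms of that form, and finally go through the $2$-line of the Adams spectral sequence. The link between relations in $\St$ and elements of filtration two is the one underlying Adams's secondary operations \cite{Adams60}.

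\subsection*{Stable operations with arbitrary coefficients}

An \Def{operation} of degree $m$ from $A$ to $B$ is an element of $[HA,\Si^mHB]$. The operations between $\F_p$-vector spaces $V$ and $V'$ form the graded group $\Hom(V,V') \ot \St$, and linear maps commute with Steenrod operations.

Let $r_0 \colon A \to A/p$ and $i_0 \colon A[p] \to A$ be the canonical maps. For an $\F_p$-vector space $V$, they induce isomorphisms $\Ext(A,V) \cong \Ext(A[p],V)$ and $\Ext(V,A) \cong \Ext(V,A/p)$. Hence there are unique classes
\[
r_1 \in \Ext(A,A[p]), \qquad i_1 \in \Ext(A/p,A)
\]
with $r_1i_0 = \be$ and $r_0i_1 = \be$. We view them as operations of degree one. The same isomorphisms and the vanishing of $\Ext^2_\Z$ give the relations
\begin{equation} \label{Relations}
\begin{gathered}
r_0i_0 = \de, \qquad r_1i_0 = \be, \qquad r_0i_1 = \be, \qquad r_1i_1 = 0, \\
i_0\be = i_1\de, \qquad \be r_0 = \de r_1, \qquad i_1\be = 0, \qquad \be r_1 = 0.
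\end{gathered}
\end{equation}

Let $\WW = \WW_p$ be the set of admissible monomials of positive degree which neither begin nor end with $\be$. For $p=2$, this means that the first exponent is even and the last is at least $2$. The elements $w$, $\be w$, $w\be$, $\be w\be$ with $w \in \WW$ form a basis of $\St$ in degrees at least $2$.

We will use Cartan's theorem \cite{Cartan56} that $H_mH\Z$ is finite of square-free exponent for $m>0$.

\begin{lemma} \label{NormalForm}
For $m \geq 2$, the group $[HA,\Si^mHB]$ is a direct sum, over finitely many primes $p$, of groups killed by $p$. Each element of the summand for $p$ has a unique expression
\[
\sum i_s\, \phy_w^{st}\, w\, r_t \qquad (w \in \WW, \quad s,t \in \{0,1\}, \quad \abs{w}+s+t = m),
\]
where $\phy_w^{st}$ is a linear map from the target of $r_t$ to the source of $i_s$.
\end{lemma}

\begin{proof}
For an $H\Z$-module $U$, let $\ol{U} = U \wedge_{H\Z} H\F_p$, with its natural maps $\rho \colon U \to \ol{U}$ and $\partial \colon \ol{U} \to \Si U$. Every $H\F_p$-module is a wedge of suspensions of $H\F_p$, and maps of modules are given by matrices over $\F_p$. Thus each $w$ acts naturally on the homotopy category of $H\F_p$-modules. For $H\Z$-modules $U$ and $V$ we get a natural homomorphism
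\[
[U,\Si^mV]_{H\Z} \oplus \bigoplus_p \bigoplus_{w \in \WW_p} [\ol{U},\Si^{m-\abs{w}-1}\ol{V}]_{H\F_p} \longrightarrow [U,\Si^mV].
\]
It forgets the module structure on the first summand and sends $\phy$ in the summand for $w$ to $\partial\phy w\rho$. We claim that it is bijective for $U = HA$, $V = HB$, and all $m$. For each $m$, only finitely many summands contribute.

Take $A = B = \Z$. The claim is clear for $m \leq 0$. For $m>0$, Cartan's theorem shows that reduction modulo $p$ identifies the $p$-primary part of the finite group $H^m(H\Z;\Z)$ with the image of $\be$ in $H^m(H\Z;\F_p) = (\St/\St\be)^m$. The elements $\be w$ are a basis of that image, so the claim holds.

Both sides turn sums in $A$ into products. For $A = \Z$ both preserve sums in $B$, since $H\Z$ has finite type. The claim thus holds for free $A$ and $B$. It follows in general from free resolutions and the five lemma, applied in each variable.

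For $m \geq 2$ the first summand is zero. Finally, $\ol{HA} \simeq H(A/p) \vee \Si H(A[p])$, and up to sign the components of $\rho$ are $r_0$, $r_1$ and those of $\partial$ are $i_1$, $i_0$.
\end{proof}

Let $\ka$ be an operation of degree $k+1$, whose $p$-primary part has coefficients $\phy_w^{st}$. In the fiber of $\ka$, a $p$-primary element $\al \in \pi_k^S$ acts by
\begin{equation} \label{PrimaryAction}
x\al = \Hf_p(\al)\,\phy^{00}_{\Theta_k}(x),
\end{equation}
which is to be read as zero if $\Theta_k = 0$. This follows from Lemma \ref{Action} and three observations: $r_1$ kills classes that come from integral cohomology, classes in the image of $i_1$ vanish on integral homology, and decomposable operations vanish on $C_\al$.

\subsection*{The action of elements of filtration two}

Let $X$ have homotopy groups $A$, $B$, $C$ in degrees $0$, $a$, $b$. It is the fiber of a map $\mu \colon Y \to \Si^{b+1}HC$, where $Y$ is the fiber of an operation $\ka$ of degree $a+1$ from $A$ to $B$. The restriction of $\mu$ to $\Si^aHB$ is an operation $\ka'$ of degree $c+1$ from $B$ to $C$. By the exact cohomology sequence of $\Si^aHB \to Y \to HA$, a pair $(\ka,\ka')$ arises in this way if and only if
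\[
\ka'\ka = 0.
\]
This equation can be checked one prime at a time. Fix $p$, and write the $p$-primary parts as
\[
\ka_p = \sum i_s\,\phy_w^{st}\,w\,r_t, \qquad \ka'_p = \sum i_s\,\psi_v^{st}\,v\,r_t.
\]

Let $\te \in F^2\pi_b$. Let $L$ be the cofiber of the unit $S \to H\Z$, so that $H^*(L;\F_p)$ is the part of $\St/\St\be$ in positive degrees. The element $\te$ corresponds to an element $\hat{\te} \in \pi_{b+1}L$. Since $\Hf_p(\te) = 0$, the mod $p$ Hurewicz image of $\hat{\te}$ is zero. By Cartan's theorem, so is its integral Hurewicz image. Let $L'$ be the cone of $\hat{\te}$, and choose $\tau \in H_{b+2}L'$ of degree one on the attached cell.

An element $u \in \St$ with $0 < \abs{u} \leq b+1$ determines a class in $H^*(L;\F_p)$, which extends uniquely to a class $\tilde{u} \in H^*(L';\F_p)$. For $u,u' \in \St$ of positive degrees adding up to $b+2$, put
\[
e(u',u) = \langle u'\tilde{u},\tau \rangle \in \F_p.
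\]
Then $e(u''u',u) = e(u'',u'u)$ for elements of positive degree, so $e$ is a $2$-cocycle on the normalized bar complex of $\St$. Up to sign it represents the extension
\[
0 \to \Si^{b+2}\F_p \to H^*(L';\F_p) \to \St/\St\be \to \F_p \to 0,
\]
that is, the class $\{\te\} \in \Ext_{\St}^{2,b+2}(\F_p,\F_p)$ of $\te$ in the Adams spectral sequence. This class is zero if $\te \in F^3\pi_b$. Since $\tau$ is integral and $\tilde{u}$ depends only on $u$ modulo $\St\be$, we also have
\begin{equation} \label{Ends}
e(u',u) = 0 \quad \text{if } u' \in \be\St \text{ or } u \in \St\be.
\end{equation}

\begin{proposition} \label{Formula}
Up to a sign depending only on $a$ and $b$, multiplication by $\te$ on $A = \pi_0X$ is given by the linear map $A/p \to C[p]$
\[
\sum e(v,w)\,\psi_v^{00}\de_B\phy_w^{00}
+ \sum e(v\be,w)\,\psi_v^{01}\phy_w^{00}
+ \sum e(v,\be w)\,\psi_v^{00}\phy_w^{10}.
\]
Each sum is over those $v,w \in \WW$ for which the coefficients are defined.
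\end{proposition}

\begin{proof}
An element $x \in A$ gives compatible maps $S \to X$ and $x \colon H\Z \to HA$. They induce a map of cofibers $L \to \Si X'$, where $X'$ is the fiber of $X \to HA$, and this map sends $\hat{\te}$ to $\pm x\te$. The spectrum $\Si X'$ has two homotopy groups and $k$-invariant $\pm\ka'$. The composite $L \to \Si X' \to \Si^{a+1}HB$ extends to a class $y \in H^{a+1}(L';B)$, and Lemma \ref{Action} gives
\[
x\te = \pm\langle \ka'y,\tau \rangle.
\]

Since $2 \leq a+1 \leq b$, we have $H^{a+1}(L';B) \cong H^{a+1}(H\Z;B)$, and $y$ corresponds to $\pm\ka x$. As $x\te$ is $p$-primary, only the $p$-primary parts of $y$ and $\ka'$ matter. Since $r_1x = 0$, the former is
\[
\pm\sum i_s\left( \phy_w^{s0}(x) \ot \tilde{w} \right).
\]
Apply $\ka'_p$ and use the first line of \eqref{Relations}. The terms which begin with $i_1$ vanish on $\tau$, and the others give the formula.
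\end{proof}

\begin{corollary} \label{Support}
Suppose that $\{\te\}$ is represented by a cocycle which vanishes in the bidegrees $(c+1,a+1)$, $(1,b+1)$, and $(b+1,1)$. Then $\te$ annihilates $A$. In particular, $F^3\pi_b$ annihilates $A$.
\end{corollary}

\begin{proof}
By Proposition \ref{Formula}, $\pm x\te$ is the value of $e$ on the chain
\[
Z = \sum \psi_v^{00}\de_B\phy_w^{00}(x)\,[v|w]
+ \sum \psi_v^{01}\phy_w^{00}(x)\,[v\be|w]
+ \sum \psi_v^{00}\phy_w^{10}(x)\,[v|\be w],
\]
which lies in $C[p] \ot \St^{c+1} \ot \St^{a+1}$. Multiply the two entries of each term and expand the result in the basis $\WW$ modulo $\be\St + \St\be$. By \eqref{Relations}, the coefficients obtained are the values at $x$ of the coefficients with superscript $00$ in the normal form of $\ka'_p\ka_p = 0$. So they vanish.

Hence $Z$ can be completed to a cycle by adding terms of the forms $[\be|u]$ and $[u'|\be]$, with coefficients in $C[p]$. This does not change the value of $e$, by \eqref{Ends}. On a cycle we may replace $e$ with any cohomologous cocycle, and the result follows.
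\end{proof}

\subsection*{The Adams $2$-line}

We need the following known facts; a general reference is \cite[Chapters 3 and 4]{Ravenel86}.
\begin{enumerate}
\item[(A1)] For $p=2$, the classes $h_ih_j$ with $0 \leq i \leq j$ and $j \neq i+1$ are a basis of $\Ext^2_{\St}(\F_2,\F_2)$ \cite{Adams60}. The classes $h_0h_j$ with $j \geq 4$ do not survive \cite{MT67}; see also \cite[\S 1]{LWX}.
\item[(A2)] For odd $p$, a basis consists of $a_0^2$, a class $\tilde{\al}_2$ of internal degree $2q+1$, the classes $a_0h_i$ with $i \geq 1$, and the classes
\[
h_ih_j \ (j \geq i+2), \quad g_i = \langle h_{i+1},h_i,h_i \rangle, \quad k_i = \langle h_{i+1},h_{i+1},h_i \rangle, \quad b_i
\]
with $i \geq 0$ \cite{Liulevicius62}. In the cobar complex, $a_0 = [\tau_0]$, $h_i = [\xi_1^{p^i}]$, and
\[
b_i = \sum_{0<j<p} \frac{1}{p}\binom{p}{j} \left[ \xi_1^{jp^i} \middle| \xi_1^{(p-j)p^i} \right].
\]
\item[(A3)] For odd $p$ and $i \geq 1$, the class $a_0h_i$ does not survive unless $p=3$ and $i=1$ \cite[\S 9]{MRW77}. For $p \geq 5$ and $i \geq 1$, the class $b_i$ does not survive \cite{Ravenel78}.
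\item[(A4)] The elements $\eta^2$, $2\nu$, $2\sigma$, $\al_2$, $\be_1$, $\al_{3/2}$ are detected by $h_1^2$, $h_0h_2$, $h_0h_3$, $\tilde{\al}_2$, $b_0$, $a_0h_1$ respectively, up to units.
\end{enumerate}
At each prime, the basis elements have distinct internal degrees. We do not need to know which Kervaire classes survive at the primes $2$ and $3$.

\begin{proposition} \label{Generic}
If the pair $(p,b)$ does not occur in Table \ref{Table}, then $F^2\pi_b$ annihilates $\pi_0X$.
\end{proposition}

\begin{proof}
We check the hypothesis of Corollary \ref{Support} for each remaining basis element. None of the cocycles below has an entry of degree one. It is therefore enough to find, for each given bidegree, one of them which vanishes there.

Applying the antipode of $\St$ and reversing the entries gives an automorphism of the cobar complex, up to signs. Since $\Ext^{2,b+2}$ has dimension at most one, a representative supported in some set of bidegrees yields another one supported in the reversed bidegrees. We call it the reflected representative.

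\emph{The classes $h_ih_j$ with $i<j$, where $i \geq 1$ if $p=2$.} The cocycle $[\xi_1^{p^i}|\xi_1^{p^j}]$ and its reflection have disjoint supports.

\emph{The classes $h_j^2$ with $p=2$ and $j \geq 2$.} The reduced coproduct of $\xi_1\xi_2$ is
\[
[\xi_1^2|\xi_1^2] + [\xi_1|\xi_2] + [\xi_2|\xi_1] + [\xi_1^3|\xi_1].
\]
Raise all entries to the power $2^{j-1}$. The first term, and the sum of the other three, become representatives of $h_j^2$ with disjoint supports.

\emph{The classes $g_i$ and $k_i$.} Up to units, they are represented by the cocycles obtained from
\[
[\xi_2|\xi_1] + \tfrac{1}{2}[\xi_1^p|\xi_1^2]
\qquad \text{and} \qquad
[\xi_1^p|\xi_2] + \tfrac{1}{2}[\xi_1^{2p}|\xi_1]
\]
by raising all entries to the power $p^i$. In units of $p^iq$, the right entries have degrees in $\{1,2\}$ and $\{p+1,1\}$ respectively. After reflection these sets become $\{p+1,p\}$ and $\{p,2p\}$. In each case the two supports are disjoint, because $p \geq 3$.

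\emph{The classes $b_i$ with $p=3$ and $i \geq 1$.} In units of $3^iq$, the standard cocycle is supported in bidegrees $(1,2)$ and $(2,1)$. The component of bidegree $(3q,6q)$ in the coproduct of $\xi_1^5\xi_2 + \xi_1\xi_2^2$ is
\[
[\xi_1^3|\xi_1^6] + (10+2)[\xi_1^3|\xi_1^2\xi_2] = [\xi_1^3|\xi_1^6].
\]
Subtracting the reduced coproduct of the $3^{i-1}$-th power of this element from $b_i$ therefore gives a representative which vanishes in bidegree $(1,2)$. Its reflection vanishes in bidegree $(2,1)$.

By (A1)--(A4), this exhausts the possibilities in positive stems.
\end{proof}

\subsection*{The exceptional stems}

\begin{proof}[Proof of Theorem \ref{ThreeDegrees}]
Condition (1) is necessary by \eqref{PrimaryAction}, applied to the fibers of $\ka$ and $\ka'$. In the stems of the table, $p\te$ lies in $F^3\pi_b$ and must annihilate $A$ by Corollary \ref{Support}. We assume these conditions from now on.

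For each prime $p$, let $f \colon A/p \to B[p]$ and $g \colon B/p \to C[p]$ be the multiplications in $M$ by $p$-primary elements with $\Hf_p = 1$, in the stems $a$ and $c$ respectively. Where there is no such element, the map is taken to be zero. In the stems of the table, let $\la \colon A/p \to C[p]$ be multiplication by $\te$.

\textbf{Step 1: Reduction to algebra.} Call a pair $(\ka_p,\ka'_p)$ of $p$-primary operations, of degrees $a+1$ and $c+1$, a \emph{solution at $p$} if it has the following properties.
\begin{itemize}
\item $\ka'_p\ka_p = 0$.
\item $\phy^{00}_{\Theta_a} = f$ if $\Hf_p \neq 0$ on $\pi_a^S$, and $\psi^{00}_{\Theta_c} = g$ if $\Hf_p \neq 0$ on $\pi_c^S$.
\item The formula of Proposition \ref{Formula} gives the action of $F^2\pi_b$ in $M$.
\end{itemize}
A realization of $M$ provides a solution at every prime.

Conversely, suppose given a solution at every prime. Almost all of them are zero by Lemma \ref{NormalForm}, and their sums satisfy $\ka'\ka = 0$. Choose a corresponding $\mu$ with fiber $X$. The actions of $\pi_a^S$ on $A$, of $\pi_c^S$ on $B$, and of each $F_p^2\pi_b$ on $A$ are then the same in $\pi_*X$ as in $M$. The two actions of $\pi_b^S$ on $A$ therefore differ by a pairing $\sum_p \Hf_p(\al)f_p(x)$, where $f_p \colon A \to C$ and $pf_p = 0$. By Lemmas \ref{Action} and \ref{Primary}, this difference is removed by adding to $\mu$ a class pulled back from $HA$. This leaves $\ka$ and $\ka'$ unchanged, so $M$ is realizable.

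It remains to show that a solution at $p$ exists exactly when conditions (2) and (3) hold at $p$. We drop the subscript $p$ from $\ka$ and $\ka'$.

\textbf{Step 2: Trivial action.} Suppose that $F^2\pi_b$ annihilates $A$. Take
\[
\ka = i_0f\Theta_ar_0, \qquad \ka' = i_0g\Theta_cr_0.
\]
Their composite is $i_0(g\de_Bf)\Theta_c\Theta_ar_0$. If $f$ and $g$ are non-zero, then $g\de_Bf$ is multiplication by a product of two elements of positive degree, and such a product lies in $F^2\pi_b$. So $\ka'\ka = 0$. The formula of Proposition \ref{Formula} gives a multiple of $g\de_Bf = 0$, and we have a solution.

Together with Proposition \ref{Generic}, this settles all pairs $(p,b)$ outside the table.

\textbf{Step 3: The element $\eta^2$.} Here $a=c=1$. The only candidates are $\ka = i_0f\Sq^2r_0$ and $\ka' = i_0g\Sq^2r_0$, and $\la = g\de_Bf$. Since $\Sq^2\Sq^2 = \be\Sq^2\be$, relations \eqref{Relations} give
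\[
\ka'\ka = i_1(\de_C\la\de_A)\Sq^2r_1.
\]
This vanishes if and only if $A[2]\eta^2 \subseteq 2C$. In that case the action of $\eta^2$ is the correct one, as it is determined by that of $\eta$.

\textbf{Step 4: The elements $2\nu$ and $2\sigma$.} The elements of $\WW_2$ of degree at most $7$ are $\Sq^2$, $\Sq^4$, $\Sq^6$, and $\Sq^4\Sq^2$. All have even degree, while $b+2$ is odd. Using $e(v\be,w) = e(v,\be w)$, the formula becomes
\[
\la = \begin{cases}
\sum e(v,\be w)\,\psi_v^{01}\phy_w^{00}, \quad \abs{w} = a+1,\ \abs{v} = c, & \text{for odd } a, \\
\sum e(v,\be w)\,\psi_v^{00}\phy_w^{10}, \quad \abs{w} = a,\ \abs{v} = c+1, & \text{for even } a.
\end{cases}
\]
As $\abs{v}+\abs{w} \leq 8$, one of the two indices takes only a single value. Hence $\la$ is a composite $\psi\phy$, through $B[2]$ for odd $a$ and through $B/2$ for even $a$. Moreover, we can take $\phy = f$ if $a \in \{1,3\}$, and $\psi = g$ if $c \in \{1,3\}$. The conditions in the table say exactly that such a factorization exists.

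Conversely, suppose given such a factorization $\la = \psi\phy$. Choose $v$ and $w$ of the required degrees from the left sides $v\be w$ of the following consequences of the Adem relations:
\begin{align*}
\Sq^2\,\be\,\Sq^2 &= \be\Sq^4 + \Sq^4\be, \\
\Sq^2\,\be\,\Sq^6 &= \be\Sq^8 + \Sq^8\be, \\
\Sq^4\,\be\,\Sq^4 &= \be(\Sq^8+\Sq^6\Sq^2) + \Sq^8\be, \\
(\Sq^4\Sq^2)\,\be\,\Sq^2 &= \be(\Sq^8+\Sq^6\Sq^2) + (\Sq^8+\Sq^4\Sq^4)\be.
\end{align*}
Each has the form $v\be w = \be y + y'\be$ with $y$ indecomposable. The cocycle $[\xi_1|\xi_1^{b+1}]$, which represents $\{\te\}$, takes the value $1$ on the cycle $[v|\be w] + [\be|y] + [y'|\be]$. Thus $e(v,\be w) = 1$ by \eqref{Ends}. Put
\[
(\ka,\ka') = \begin{cases}
(i_0\phy wr_0,\ i_0\psi vr_1) & \text{for odd } a, \\
(i_1\phy wr_0,\ i_0\psi vr_0) & \text{for even } a.
\end{cases}
\]
Then
\[
\ka'\ka = i_0\la\, v\be w\, r_0 = i_1(\de_C\la)yr_0 + i_0(\la\de_A)y'r_1.
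\]
Since $\te$ is divisible by $2$ in $\pi_b^S$, both $\de_C\la$ and $\la\de_A$ are zero. We have found a solution.

\textbf{Step 5: The element $\be_1$.} From now on $p$ is odd. The elements of $\WW_p$ of degree less than $(p+1)q$ are $P^1,\dots,P^p$, and no others occur in the remaining cases. The conditions in the table are unchanged when $\la$ is multiplied by a unit of $\F_p$, so we may ignore such units.

Let $b+2 = pq$. The formula of Proposition \ref{Formula} has no terms unless $a+1 = iq$ and $c+1 = jq$ with $i+j = p$. For the other values of $a$, a solution forces $\la = 0$, and Step 2 gives the converse. For $a+1 = iq$, the general operations are
\[
\ka = i_0\phy P^ir_0, \qquad \ka' = i_0\psi P^jr_0,
\]
with $\phy \colon A/p \to B[p]$ and $\psi \colon B/p \to C[p]$. Since $P^jP^i = \binom{p}{i}P^p = 0$, we always have $\ka'\ka = 0$. Moreover $[P^j|P^i]$ is a cycle, on which $b_0$ takes the non-zero value $\frac{1}{p}\binom{p}{i}$. So $e(P^j,P^i) \neq 0$.

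A solution is therefore a factorization $\la = \psi\de_B\phy$, where $\phy = f$ if $i=1$ and $\psi = g$ if $j=1$. These are the three cases in the table.

\textbf{Step 6: The elements $\al_2$ and $\al_{3/2}$.} Here $b+2 = lq+1$, where $l=2$ or $l=p=3$. The formula has no terms unless $(a+1,c+1)$ is $(iq,jq+1)$ or $(iq+1,jq)$, with $i,j \geq 1$ and $i+j = l$. The other values of $a$ are handled by Step 2 as before. The Adem relations give
\[
P^jP^i = \binom{l}{i}P^l, \qquad P^j\be P^i = u\,\be P^l + u'P^l\be,
\]
where $(u,u') = (1,1)$, $(2,1)$, $(1,2)$ for $(j,i) = (1,1)$, $(1,2)$, $(2,1)$ respectively. Thus $u$ and $u'$ are units, while $\binom{l}{i}$ is a unit for $l=2$ and zero for $l=3$.

We claim that $e(P^j,\be P^i) \neq 0$. For $l=2$, this value determines the non-zero cocycle $e$, by \eqref{Ends}. For $l=3$, it is the value of $e$ on the cycle $[P^j|\be P^i] - u[\be|P^3] - u'[P^3|\be]$, on which $a_0h_1 = [\tau_0|\xi_1^3]$ is non-zero.

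Suppose first that $a+1 = iq$. The general operations are
\[
\ka = i_0\phy P^ir_0, \qquad \ka' = i_0\psi P^jr_1 + i_1\psi'P^jr_0,
\]
with $\phy \colon A/p \to B[p]$, $\psi \colon B[p] \to C[p]$, and $\psi' \colon B/p \to C/p$. We need $\la = \psi\phy$, with $\phy = f$ if $i=1$. Relations \eqref{Relations} then give the normal form
\[
\ka'\ka = i_1\left( u\,\de_C\la + \tbinom{l}{i}\psi'\de_B\phy \right)P^lr_0 + i_0\left( u'\la\de_A \right)P^lr_1.
\]
For $l=3$, this vanishes if and only if $\de_C\la = 0$ and $\la\de_A = 0$, which is $(*)$. For $l=2$, it vanishes for some $\psi'$ if and only if $\la\de_A = 0$ and $\de_C\la$ factors through $\de_Bf$. Combined with the existence of the factorization $\la = \psi\phy$, these are the conditions in the row $a=q-1$ for $\al_2$ and the rows $a = 3,7$ for $\al_{3/2}$.

Suppose next that $a+1 = iq+1$. The general operations are
\[
\ka = i_1\phy P^ir_0 + i_0\phy'P^ir_1, \qquad \ka' = i_0\psi P^jr_0,
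\]
with $\phy \colon A/p \to B/p$, $\phy' \colon A[p] \to B[p]$, and $\psi \colon B/p \to C[p]$. We need $\la = \psi\phy$, with $\psi = g$ if $j=1$. Now
\[
\ka'\ka = i_1\left( u\,\de_C\la \right)P^lr_0 + i_0\left( u'\la\de_A + \tbinom{l}{i}\psi\de_B\phy' \right)P^lr_1.
\]
For $l=3$, its vanishing is again $(*)$. For $l=2$, it vanishes for some $\phy'$ if and only if $\de_C\la = 0$ and the image of $\la\de_A$ is contained in that of $g\de_B$. Combined with the existence of the factorization, these are the conditions in the row $a=q$ for $\al_2$ and the rows $a = 4,8$ for $\al_{3/2}$.
\end{proof}

\end{document}
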